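\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4-2}

\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\op}{\omega_{\rm p}}
\newcommand{\ps}{\sum_{\rm p.s.}}

\begin{document}

\title{Parametric resonances of a cold plasma in an exact gravitational wave}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Langmuir waves in a cold relativistic multi-component plasma that
falls freely in an exact plane gravitational wave of frequency $\omega$. For a
class of modes with arbitrary transverse wave number, the linearized fluid and
Maxwell equations are reduced to one ordinary differential equation, with no
expansion in the gravitational amplitude. In a plasma initially at rest,
focusing removes the second order instability that Brodin, Marklund and Dunsby
found at $\op=\omega$. A suitably rotating plasma in a circularly polarized
wave keeps a constant density, and we prove that it has infinitely many
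instability bands at every wave amplitude. For a small amplitude $h$ they lie
at $\op=\ell\omega/2$, $\ell=1,2,\dots$, and short waves grow at the rates
$c_\ell h^\ell\omega$, with explicit constants $1/\pi<c_\ell\le1/2$. For linear
polarization, rotation restores the original resonance at half the published
rate, while a shear flow makes the longitudinal growth rate first order in $h$.
The saturation levels of these two longitudinal instabilities are determined.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Several parametric processes are known by which a gravitational wave can feed
the modes of a plasma. The decay into a Langmuir wave and an electromagnetic
wave has a growth rate linear in the gravitational amplitude, and requires a
frequency $\omega\ge2\op$, where $\op$ is the plasma frequency \cite{BM}. The
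decay into two photons in a refractive medium also needs $\omega>2\op$
\cite{BDGL}, and a related resonance relies on dispersion of the gravitational
wave \cite{MA}. Lower frequencies can drive magnetohydrodynamic waves if there
is a magnetic field \cite{Servin}, or ion-acoustic waves if the plasma is warm
\cite{BMD2}. For a cold unmagnetized plasma, the lowest resonance that we know
of is the one reported by Brodin, Marklund and Dunsby \cite{BMD}. They expanded
a plane wave in its amplitude $\hat h$, and found that longitudinal
oscillations grow at the rate $\frac12\omega|\hat h|^2$ where $\op=\omega$.

These calculations treat the gravitational wave as a small periodic disturbance
of a stationary medium. An exact plane wave, however, focuses matter that was
initially at rest \cite{focus}. The focusing time is of order
$1/(\omega|\hat h|)$. It is comparable to the growth time of a first order
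process, and much shorter than that of a second order process. We therefore ask
whether an exact gravitational wave can sustain exponential growth of Langmuir
waves at all, and if so at which frequencies and how fast.

The answer depends on the vorticity of the plasma. For a plasma initially at
rest we derive a bound on the gain, which excludes the instability in the form
given in Ref.\ \cite{BMD}. A vorticity of order $\omega|\hat h|$ is enough to
balance the focusing. Our main result is that the balanced state in a
circularly polarized wave has an infinite sequence of instability bands, at any
gravitational amplitude. For weak waves we obtain all the growth rates in
closed form. The resonance $\op=\omega$ is the second member of the sequence.
The first member grows faster by one power of the amplitude, and the higher
members reach arbitrarily small $\omega/\op$. Finally we return to the linearly
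polarized wave and the longitudinal oscillations of Ref.\ \cite{BMD}, and find
their growth rates and saturation levels in a rotating plasma.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Plasma flows in a general plane wave}

We use units with $c=\epsilon_0=1$ and, as in Ref.\ \cite{BMD}, neglect the
gravitational field of the plasma. A vacuum plane wave has the line element
\begin{equation}
 \dd s^2=-2\,\dd u\,\dd v+\boldsymbol{x}\cdot K(u)\boldsymbol{x}\,\dd u^2
 +\dd\boldsymbol{x}\cdot\dd\boldsymbol{x}\ ,
\end{equation}
where $u$ is the retarded time, $\boldsymbol{x}$ has two components, and the
tidal matrix $K$ is symmetric and trace free. A prime will denote
$\partial/\partial u$, and $J$ is the rotation $J(x^1,x^2)=(-x^2,x^1)$. Note
that $KJ=-JK$. Let $X(u)$ be a $2\times2$ matrix with
\begin{equation}\label{X}
 X''=KX\ ,\qquad S\equiv\det X>0\ ,\qquad
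 X^\top X'-X'^\top X\equiv\zeta J\ .
\end{equation}
The number $\zeta$ is constant because $K$ is symmetric. The substitution
$\boldsymbol{x}=X\xi$, $v=V+\frac12\xi\cdot X^\top X'\xi$ gives the twisted
Rosen form of Shore \cite{Shore},
\begin{equation}\label{metric}
 \dd s^2=-2\,\dd u\,\theta+\gamma_{AB}\,\dd\xi^A\dd\xi^B\ ,\qquad
 \theta\equiv\dd V-\tfrac12\zeta(\xi^1\dd\xi^2-\xi^2\dd\xi^1)\ ,
\end{equation}
where $\gamma=X^\top X$ and $A,B=1,2$. The volume element is $S$, and
$\dd\theta=-\zeta\,\dd\xi^1\wedge\dd\xi^2$. The frame dual to
$(\dd u,\theta,\dd\xi^1,\dd\xi^2)$ is
\begin{equation}\label{frame}
 \partial_u\ ,\quad\partial_V\ ,\quad
 Z_1=\partial_1-\tfrac12\zeta\xi^2\partial_V\ ,\quad
 Z_2=\partial_2+\tfrac12\zeta\xi^1\partial_V\ ,
\end{equation}
and its only non-zero commutator is $[Z_1,Z_2]=\zeta\partial_V$.

Each particle species, with charge $q$, mass $m$, proper density $n$ and
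4-velocity $U$, obeys
\begin{equation}\label{fluid}
 \nabla_a(nU^a)=0\ ,\qquad U^a(\dd\Pi)_{ab}=0\ ,\qquad
 \Pi_a\equiv mU_a+q{\cal A}_a\ .
\end{equation}
The second equation is the Lorentz force law for the field $F=\dd{\cal A}$.
Maxwell's equations are $\nabla_bF^{ab}=j^a=\ps qnU^a$, summed over the
species. An exact solution of the whole system is
\begin{equation}\label{background}
 U=\partial_u+\tfrac12\partial_V\ ,\qquad n=N(\xi)/S\ ,\qquad F=0\ ,\qquad
 \ps qN=0\ .
\end{equation}
In this flow $u$ is the proper time and $\zeta/S$ is the vorticity. We define
$\op^2\equiv\ps q^2N/m$.

Put $S=L^2$. The velocity gradient $W=X'X^{-1}$ is the sum of an isotropic part
$L'/L$, a rotation $\zeta J/2S$, and a shear with eigenvalues $\pm\sigma$,
$\sigma\ge0$. The trace of $W'+W^2=K$ is the Raychaudhuri equation
\begin{equation}\label{ray}
 L''=\left(\frac{\zeta^2}{4S^2}-\sigma^2\right)L\ .
\end{equation}

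\subsection{Basic relations for the perturbations}

We look for perturbations that are independent of $V$, of the form
\begin{equation}\label{ansatz}
 {\cal A}=\phi\,\theta+{\cal A}_0\,\dd u+{\cal A}_B\,\dd\xi^B\ ,\qquad
 U=P\Big(\partial_u+\frac qm\,\eta'^AZ_A\Big)+\frac1{2P}\,\partial_V\ ,
\end{equation}
where $P\equiv1+q\phi/m$, and $\eta$ is the same for all species. The field is
\begin{equation}\label{F}
 F=\dd\phi\wedge\theta+(E_B-\tfrac12\partial_B\phi)\,\dd\xi^B\wedge\dd u
 +\Phi\,\dd\xi^1\wedge\dd\xi^2\ ,
\end{equation}
with $E_B\equiv\partial_B({\cal A}_0+\phi/2)-{\cal A}_B'$ and
$\Phi\equiv\partial_1{\cal A}_2-\partial_2{\cal A}_1-\zeta\phi$. In the rest
frame of the background, $E_B$ is the transverse electric field and $-\phi'$ is
the longitudinal one. The potentials exist precisely when Faraday's law holds,
\begin{equation}\label{faraday}
 \partial_1E_2-\partial_2E_1+(\Phi+\zeta\phi)'=0\ .
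\end{equation}

We now linearize in the plasma perturbation, keeping the metric exact. The
coefficient of $\theta$ in $\Pi$ is the constant $-m$, and so
\[
 \dd\Pi=(m\zeta+\cdots)\,\dd\xi^1\wedge\dd\xi^2
 +q\,[E_B-(\gamma_{BA}\eta'^A)']\,\dd\xi^B\wedge\dd u\ .
\]
The dots stand for a first order term, which enters Eq.\ (\ref{fluid}) only at
second order. For every species the force law is therefore
$E=(\gamma\eta')'+\zeta J\eta'$. By Eq.\ (\ref{X}) this is equivalent to
\begin{equation}\label{force}
 \boldsymbol{E}\equiv(X^\top)^{-1}E=(X\eta)''-KX\eta\ .
\end{equation}
The continuity equation is solved by $SnP=N-(q/m)\partial_A(N\eta^A)$, which
gives
\[
 Sj=-\partial_A(\op^2\eta^A)\,(\partial_u+\tfrac12\partial_V)
 +\op^2\eta'^AZ_A-\op^2\phi\,\partial_V\ .
\]
Raising the indices in Eq.\ (\ref{F}), we find that $SF^{ab}$ is the bivector
\[
 S\phi'\,\partial_V\wedge\partial_u
 +S\gamma^{AB}\big[\partial_B\phi\,\partial_u
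 +(E_B-\tfrac12\partial_B\phi)\,\partial_V\big]\wedge Z_A
 +\frac{\Phi}{S}\,Z_1\wedge Z_2\ .
\]
For two members $e,\tilde e$ of the frame (\ref{frame}), the coordinate
divergence of $f\,e\wedge\tilde e$ is
$\tilde e(f)\,e-e(f)\,\tilde e-f\,[e,\tilde e]$. With
${\cal D}^A\equiv S\gamma^{AB}\partial_B\phi+\op^2\eta^A$ and
$\epsilon^{12}=1$, Maxwell's equations thus become
\begin{subequations}\label{maxwell}
\begin{gather}
 \partial_A{\cal D}^A=0\ ,\qquad
 {\cal D}'^A=\epsilon^{AB}\partial_B\Phi/S\ ,\label{maxa}\\
 (S\phi')'+S\gamma^{AB}\partial_A(E_B-\partial_B\phi)-\zeta\Phi/S
 +\op^2\phi=0\ .\label{maxb}
\end{gather}
\end{subequations}
The first equation has been used to simplify the last. We solve Eqs.\
(\ref{maxa}) by setting ${\cal D}^A=\epsilon^{AB}\partial_B\chi$ and
$\Phi=S\chi'$.

Next let $N$ be uniform. We take $\phi,\chi\propto\cos(k\cdot\xi)$ and
$\eta,E\propto\sin(k\cdot\xi)$, and use the same symbols for the amplitudes.
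Define
\begin{equation}\label{Y}
 Y\equiv XJk\ ,\qquad R\equiv Y\cdot Y\ ,\qquad\Lambda\equiv JY\cdot Y'\ .
\end{equation}
Then $Y''=KY$ and $\Lambda'=JY\cdot KY$, while the identity $XJX^\top=SJ$ gives
$S(X^\top)^{-1}k=-JY$. The definition of ${\cal D}^A$ now reads
$\op^2X\eta=\chi Y-\phi JY$. Inserting this in Eq.\ (\ref{force}), we obtain
\[
 \op^2\boldsymbol{E}=\chi''Y+2\chi'Y'-\phi''JY-2\phi'JY'-2\phi JKY\ ,
\]
and hence
\begin{align*}
 \op^2\,Y\cdot\boldsymbol{E}&=(R\chi'+2\Lambda\phi)'\ ,\\
 -\op^2\,JY\cdot\boldsymbol{E}&=(R\phi')'-2\Lambda\chi'+2(Y\cdot KY)\phi\ .
\end{align*}
The remaining equations, (\ref{faraday}) and (\ref{maxb}), are
\[
 Y\cdot\boldsymbol{E}+(S\chi'+\zeta\phi)'=0\ ,\qquad
 (S\phi')'-JY\cdot\boldsymbol{E}+(R/S+\op^2)\phi-\zeta\chi'=0\ .
\]
In terms of
\begin{equation}
 G\equiv R+\op^2S\ ,\qquad M\equiv2\Lambda+\op^2\zeta\ ,
\end{equation}
the first of these is $(G\chi'+M\phi)'=0$. We choose the constant of
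integration to be zero, and the second becomes
\begin{equation}\label{master}
 (G\phi')'+\left(\frac{\op^2G}{S}+\frac{M^2}{G}+2\,Y\cdot KY\right)\phi=0\ .
\end{equation}
Every solution of Eq.\ (\ref{master}) yields a solution of the full linearized
system. This holds for any $k$, and for any amplitude, waveform and
polarization of the gravitational wave. No electrostatic approximation has been
made. For $X=1$ we recover $\phi''+\op^2\phi=0$, which describes two Langmuir
waves with wave vectors $(\pm k,\op)$. The use of wave vectors carried along by
the flow is borrowed from hydrodynamics \cite{Kelvin}.

The longitudinal case can also be treated without linearizing. Let $N$ be
uniform, $\phi=\phi(u)$ and $\eta={\cal A}_0={\cal A}_B=0$. Then $U$ is exactly
a unit vector and $\dd\Pi=m\zeta\,\dd\xi^1\wedge\dd\xi^2$, so that Eqs.\
(\ref{fluid}) hold with $SnP=N$. Since $E_B=0$ and $\Phi=-\zeta\phi$, Maxwell's
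equations reduce to
\begin{equation}\label{nonlinear}
 (S\phi')'+\frac{\zeta^2}{S}\,\phi=\ps\frac{qN}{2(1+q\phi/m)^2}\ .
\end{equation}
For $S=1$ and $\zeta=0$ this is the Akhiezer--Polovin wave with unit phase
velocity \cite{AP}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A plasma initially at rest: Bound on the gain}\label{rest}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let the wave arrive at $u=0$, with $X=1$ before that time. Then $\zeta=0$. With
$t=V+u/2$, $z=V-u/2$ and $X={\rm diag}(a,b)$, Eq.\ (\ref{metric}) is the metric
of Ref.\ \cite{BMD}, although we shall not need $X$ to be diagonal. By Eq.\
(\ref{ray}), $\mu\equiv-L'$ obeys $\mu'=\sigma^2L\ge0$, so that $L$ reaches
zero in a finite time. In particular $ab$ cannot be periodic. The periodic
series of Ref.\ \cite{BMD} leaves the zero harmonic of Einstein's equation
unsatisfied at order $|\hat h|^2$, which is the order of the effect studied
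there.

In this section $N$ may be any function of $z$. A small longitudinal field
$E_z(t,z)$ satisfies $\partial_t(SE_z)=-\ps qNv_z$, where
$\partial_tv_z=qE_z/m$. At each fixed $z$, the quantity $D\equiv SE_z$
therefore obeys
\begin{equation}\label{D}
 D''+\op^2(z)\,D/L^2=0\ .
\end{equation}
The number of plasmons, i.e.\ the energy of a comoving element divided by the
local frequency $\op/L$, is proportional to
${\cal N}\equiv LD'^2+\op^2D^2/L$. Put $I\equiv{\cal N}+\mu DD'$. A direct
calculation gives
\[
 I'=\mu'DD'\ ,\qquad I-(2\op+\mu)DD'=(LD'-\op D)^2/L\ge0\ .
\]
Since $\mu'\ge0$, the ratio $I/(2\op+\mu)$ cannot increase. Furthermore
$I\ge(1-\mu/2\op){\cal N}$, because $2\op|DD'|\le{\cal N}$. Finally, let
$\bar\sigma$ be the largest shear rate up to the time $u$. Integration of
$(\mu^2)'=-\sigma^2(L^2)'$ shows that $\mu\le\bar\sigma$. For
$\bar\sigma<2\op$ these inequalities combine to
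\begin{equation}\label{bound}
 \frac{{\cal N}(u)}{{\cal N}(0)}\le
 \frac{2\op+\bar\sigma}{2\op-\bar\sigma}\ ,
\end{equation}
whatever the waveform, polarization and duration of the wave.

The strain considered in Ref.\ \cite{BMD} has $\bar\sigma=2\omega|\hat h|$ to
leading order. On the surface $\op=\omega$ such a strain can therefore raise
the number of plasmons only by a fraction of about $2|\hat h|$ before the
plasma is focused. To obtain sustained growth we balance the focusing by
vorticity, as Eq.\ (\ref{ray}) allows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Circular polarization: An infinite sequence of resonances}
\label{circ}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider the circularly polarized wave
\begin{equation}
 K=h\omega^2\,e^{\omega uJ/2}\,{\rm diag}(1,-1)\,e^{-\omega uJ/2}\ ,
\end{equation}
with any $h>0$. Its oscillatory geodesics are discussed in Refs.\
\cite{Shore,Zhang}. A weak wave stretches lengths by the peak fraction $h$,
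which corresponds to $2|\hat h|$ in the notation of Ref.\ \cite{BMD}. Let
\[
 s\equiv(1+4h)^{-1/2}\ ,\qquad\lambda\equiv\frac{\omega}{2s}\ ,\qquad
 C_\pm\equiv\tfrac12(s^{-1}\pm s)\ ,\qquad T\equiv\lambda u\ .
\]
Since $\lambda^2(1-s^2)=h\omega^2$, Eq.\ (\ref{X}) is solved by
\begin{equation}\label{Xcirc}
 X=e^{sTJ}\,{\rm diag}(s^{1/2},s^{-1/2})\,e^{-TJ}\ ,\qquad S=1\ ,\qquad
 \zeta=2\lambda(s-C_+)=-2h\omega\ .
\end{equation}
The density of this plasma is constant for all time.

For the wave vector $(k,0)$, Eq.\ (\ref{Y}) gives
\[
 R=k^2(C_++C_-\cos2T)\ ,\quad\Lambda=\lambda(sR-k^2)\ ,\quad
 Y\cdot KY=\lambda^2[2sk^2-(1+s^2)R]\ .
\]
We introduce $\tau\equiv k^2/(k^2+\op^2)$. In a weak wave this is the squared
sine of the angle between the Langmuir waves and the gravitational wave. We
also put
\[
 g\equiv g_0+g_1\cos2T\ ,\quad g_0\equiv1-\tau+\tau C_+\ ,\quad
 g_1\equiv\tau C_-\ ,\quad w\equiv\tau+(1-\tau)C_+\ .
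\]
Then $G$, $M$ and $Y\cdot KY$ equal $k^2+\op^2$ times $g$, $2\lambda(sg-w)$ and
$\lambda^2[2sw-(1+s^2)g]$, respectively. With an overdot for $\dd/\dd T$, Eq.\
(\ref{master}) becomes
\begin{equation}\label{phieq}
 (g\dot\phi)\dot{}+\Big[({\cal E}-1)g-4sw+\frac{4w^2}{g}\Big]\phi=0\ ,\qquad
 {\cal E}\equiv\frac{\op^2}{\lambda^2}+2s^2-1\ .
\end{equation}
We hold $\tau$ fixed and regard ${\cal E}$, and thereby the density, as the
parameter. Two transformations of Eq.\ (\ref{phieq}) will be needed.

First, $y=g^{1/2}\phi$ satisfies Hill's equation
\begin{equation}\label{hill}
 \ddot y+({\cal E}+Q)y=0\ ,\qquad Q=(4r^2-1)\kappa^2-4sr\kappa\ ,
\end{equation}
where $\kappa\equiv(g_0^2-g_1^2)^{1/2}/g$ and
$r\equiv w/(g_0^2-g_1^2)^{1/2}$. Here we have used that the second derivative
of $g^{1/2}$ is $(\kappa^2-1)g^{1/2}$. From $g_0\pm g_1=1-\tau+\tau s^{\mp1}$
one finds $s\le\kappa\le1/s$ and $1\le r\le C_+$, with $r=1$ at $\tau=1$. In
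this range $Q$ increases with both $\kappa$ and $r$, so that
\begin{equation}\label{Qbound}
 -s^2\le Q\le16h^2+12h-1\ ,\qquad\text{and}\quad Q\le12h-1\quad
 \text{if }\tau=1\ .
\end{equation}

Second, the substitution $\phi=\psi\exp(2\ii w\int\dd T/g)$ removes the term in
$1/g$ from Eq.\ (\ref{phieq}), leaving
\[
 (g\dot\psi)\dot{}+4\ii w\dot\psi+[({\cal E}-1)g-4sw]\psi=0\ .
\]
A Floquet solution $\psi=\sum_p\psi_p\,e^{\ii pT}$, where $p$ runs in steps of
two, therefore obeys the three-term recurrence
\begin{equation}\label{rec}
 d(p)\psi_p+t(p-2)\psi_{p-2}+t(p)\psi_{p+2}=0\ ,
\end{equation}
with
\[
 d(p)\equiv g_0({\cal E}-1-p^2)-4w(p+s)\ ,\qquad
 t(p)\equiv\tfrac12g_1[{\cal E}-(p+1)^2]\ .
\]

We recall the following facts about Hill's equation with a real, continuous,
$\pi$-periodic $Q$ \cite{Hill}. For each $\ell\ge1$ there are two eigenvalues
${\cal E}_\ell^-\le{\cal E}_\ell^+$, both equal to $\ell^2$ when $Q=0$, whose
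eigenfunctions satisfy $y(T+\pi)=(-1)^\ell y(T)$. In the band
${\cal E}_\ell^-<{\cal E}<{\cal E}_\ell^+$ there is an exponentially growing
solution. The band is empty only if the eigenvalue is double. By the min--max
principle the eigenvalues depend continuously on $Q$, and
\begin{equation}\label{minmax}
 \ell^2-\max Q\le{\cal E}_\ell^\pm\le\ell^2-\min Q\ .
\end{equation}

To show that the bands are not empty, we adapt Ince's argument for Mathieu's
equation \cite{Ince}. Suppose that $\tau>0$ and
${\cal E}={\cal E}_\ell^-={\cal E}_\ell^+$. Because $w\int_0^\pi\dd T/g=\pi r$,
the two eigenfunctions give two independent solutions $\psi_p$, $\tilde\psi_p$
of Eq.\ (\ref{rec}), with $p\in\ell-2r+2\mathbb{Z}$. Both decay exponentially
in $|p|$, since the eigenfunctions are analytic. By Eq.\ (\ref{rec}), the
quantity
\[
 t(p)\,(\psi_p\tilde\psi_{p+2}-\psi_{p+2}\tilde\psi_p)
\]
is independent of $p$. It tends to zero, and hence it vanishes. If no $t(p)$
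were zero, the two solutions would be proportional. Thus ${\cal E}=(p+1)^2$ for
one of these $p$. But $|p+1|-\ell$ lies within $2(r-1)$ of an odd integer. An
empty band therefore requires
\begin{equation}\label{closed}
 |{\cal E}^{1/2}-\ell|\ge3-2r\ .
\end{equation}

This is impossible in two cases. If $h\le1/10$, then $r<1.02$ and
$-1\le Q\le0.36$. Equation (\ref{minmax}) gives $|{\cal E}^{1/2}-\ell|<1/2$ for
every $\ell\ge1$, contrary to Eq.\ (\ref{closed}). These bands lie at positive
density, since in them
\[
 \op^2/\lambda^2\ge3-12h-16h^2-2/(1+4h)\ ,
\]
and the right hand side is concave in $h$ and positive at $h=0$ and $h=1/10$.
If instead $h$ is arbitrary, take $\tau=1$, $\ell\ge2$ and $\ell>6h$. Then
$r=1$, and Eqs.\ (\ref{Qbound}) and (\ref{minmax}) give
$(\ell-1)^2<{\cal E}<(\ell+1)^2$, again contrary to Eq.\ (\ref{closed}). Here
$\op^2>0$ follows from ${\cal E}>1$. By continuity the band survives for $\tau$
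close to 1, i.e.\ at large but finite $k$.

We have thus proved the following. \emph{For $0<h\le1/10$ the plasma
(\ref{Xcirc}) has a band of exponentially growing Langmuir waves for every
$\ell\ge1$ and every $0<\tau<1$. For any $h>0$ it has such a band for every
$\ell\ge2$ with $\ell>6h$, provided that $\tau$ is close enough to 1.}

For a weak wave, Eq.\ (\ref{minmax}) places the bands at
$\op=\frac12\ell\omega\,[1+O(h)]$. The largest growth rate in a band, per unit
proper time, is calculated from Eq.\ (\ref{rec}) in Appendix \ref{appA}. For
fixed $\ell$ and $\tau$ it is
\begin{equation}\label{rates}
 \Gamma_\ell=c_\ell\,(\tau h)^\ell\,\omega\,[1+O(h)]\ ,\qquad
 c_\ell=\frac12\prod_{1\le n<\ell/2}
 \left[1-\frac14\Big(\frac1n-\frac1{\ell-n}\Big)^2\right]\ .
\end{equation}
The first values are $c_1=c_2=1/2$, $c_3=15/32$ and $c_4=4/9$. Each factor
exceeds $1-1/4n^2$, so Wallis' product gives $1/\pi<c_\ell\le1/2$ for all
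$\ell$. We compare this result with earlier work in four points.

(i) The band $\ell=2$ has the matching condition of Ref.\ \cite{BMD}. For short
waves its rate is $2\omega|\hat h|^2$. At equal peak strain this is four times
the value reported there for linear polarization, and the growth is not cut off
by focusing.

(ii) The band $\ell=1$ is of first order in $h$, like the process of Ref.\
\cite{BM}. It is the gravitational counterpart of the two-plasmon decay of
light \cite{Jackson}, and the inverse of the known coalescence of two plasmons
into a graviton \cite{coalescence}. Its rate has a simple check. The tidal
force changes the squared frequency of an oscillation across the beam to
$\op^2-h\omega^2\cos\omega u$, and Mathieu's equation then gives
$\Gamma=h\omega/2$ at $\omega=2\op$.

(iii) The bands $\ell\ge3$ lie at $\omega<\op$, below the resonances of Refs.\
\cite{BM,BDGL,BMD}. In the collisionless theory there is consequently no
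smallest ratio $\omega/\op$ at which Langmuir waves can be excited.

(iv) The wave number drops out of Eq.\ (\ref{phieq}) as $\tau\to1$, and Eqs.\
(\ref{maxwell}) hold for any transverse profile $N(\xi)$. For a short wave
packet, derivatives of the profile and of the envelope are smaller by a factor
of order $1/k$ than derivatives of the phase. To leading WKB order, over a
fixed time, the envelope then obeys Eq.\ (\ref{phieq}) with $\tau=1$ and the
local $\op$. In this approximation a plasma column is excited on each of the
surfaces $\op(\xi)\approx\ell\omega/2$, with no wave vector matching.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear polarization: Growth and saturation of longitudinal
oscillations}\label{lin}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now take $K=-h\omega^2\cos(\omega u)\,{\rm diag}(1,-1)$, with
$h=2|\hat h|\ll1$. This wave confines free particles in the manner of a Paul
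trap \cite{Zhang}. In Appendix \ref{appB} we construct two flows for which $S$
is exactly periodic. The first rotates slowly and has the period $\pi/\omega$:
\begin{equation}\label{slow}
 \zeta=\sqrt2\,h\omega+O(h^3)\ ,\qquad
 S=1-\tfrac14h^2\cos2\omega u+O(h^3)\ .
\end{equation}
In the second, $\zeta>0$ is held fixed as $h\to0$, and the period is
$2\pi/\omega$:
\begin{equation}\label{shear}
 S=1-\frac{2h\zeta}{\omega}\sin\omega u+O(h^2)\ .
\end{equation}
By Eq.\ (\ref{ray}) the second flow has $\sigma\to\zeta/2$, so it tends to a
plane shear flow. After a shift of $u$, both cases have the form
$S=1+\epsilon\cos\varpi u+o(\epsilon)$.

For electrons and infinitely heavy ions, put $f=q\phi/m$, where $q$ and $m$
refer to the electrons. Equation (\ref{nonlinear}) then has the Hamiltonian
\begin{equation}
 H=\frac{p_f^2+\zeta^2f^2}{2S}+\frac{\op^2f^2}{2(1+f)}\ .
\end{equation}
Small oscillations at $S=1$ have the frequency
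$\omega_0=(\op^2+\zeta^2)^{1/2}$. We choose $\omega_0=\varpi/2$, write
$f\approx f_0\cos(\omega_0u+\alpha)$, and average over the fast oscillation.
This is accurate to leading order for $f_0^2=O(\epsilon)$, on times of order
$1/\epsilon\varpi$ \cite{averaging}.

The modulation of $S$ contributes $\frac18\epsilon\op^2f_0^2\cos2\alpha$ to the
averaged Hamiltonian. The anharmonic part of the restoring force is
$\beta_2f^2+\beta_3f^3+\cdots$, with $\beta_2=-\frac32\op^2$ and
$\beta_3=2\op^2$. It shifts the frequency by $\beta f_0^2$, where \cite{LL}
\[
 \beta=\frac{3\beta_3}{8\omega_0}-\frac{5\beta_2^2}{12\omega_0^3}
 =\frac{3\op^2(4\zeta^2-\op^2)}{16\omega_0^3}\ .
\]
Since the action is $\omega_0f_0^2/2$, the averaged equations are
\begin{equation}\label{averaged}
 f_0'=\Gamma f_0\sin2\alpha\ ,\qquad
 \alpha'=\Gamma\cos2\alpha+\beta f_0^2\ ,\qquad
 \Gamma=\frac{\epsilon\op^2}{4\omega_0}\ .
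\end{equation}
Because $S$ is exactly periodic, $\Gamma$ is the leading term of a true Floquet
exponent of the linear problem. Equations (\ref{averaged}) conserve
$f_0^2(2\Gamma\cos2\alpha+\beta f_0^2)$. For $\beta\ne0$, a small seed
therefore grows until
\begin{equation}\label{sat}
 f_0^2=\frac{2\Gamma}{|\beta|}
 =\frac{8\epsilon\omega_0^2}{3|\op^2-4\zeta^2|}\ ,
\end{equation}
after which it decreases again. The electric field amplitude is
$m\omega_0f_0/|q|$.

For the flow (\ref{slow}) we have $\epsilon=|\hat h|^2$ and $\varpi=2\omega$.
The resonance is at $\op\approx\omega$, with
\begin{equation}
 \Gamma=\tfrac14\omega|\hat h|^2\ ,\qquad
 E_{\max}=(8/3)^{1/2}\,|\hat h|\,m\omega/|q|\ .
\end{equation}
Slow rotation thus restores the instability of Ref.\ \cite{BMD}, at half the
rate given there. The factor of two arises because that calculation holds the
background density fixed, whereas continuity requires $n\propto1/S$. (The
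density modulation, though not the focusing, was included in Ref.\
\cite{BMD2}.)

For the flow (\ref{shear}) we have $\epsilon=2h\zeta/\omega$ and
$\varpi=\omega$. The resonance is at $\op^2+\zeta^2=\omega^2/4$, with
\begin{equation}
 \Gamma=h\zeta\op^2/\omega^2\ .
\end{equation}
The rate is largest at $\zeta^2=\omega^2/12$, where
$\Gamma=h\omega/(12\sqrt3)$ and $E_{\max}=3^{-1/4}h^{1/2}m\omega/|q|$. In a
sheared plasma, purely longitudinal oscillations are therefore excited already
at first order in the gravitational amplitude.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and discussion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have reduced the dynamics of a class of Langmuir waves in an exact plane
gravitational wave to Eq.\ (\ref{master}), and that of non-linear longitudinal
oscillations to Eq.\ (\ref{nonlinear}). There are three conclusions. (i) In a
plasma initially at rest, the gain of longitudinal oscillations obeys the bound
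(\ref{bound}). (ii) A plasma that rotates with a circularly polarized wave has
infinitely many instability bands at any amplitude, with the weak wave growth
rates (\ref{rates}). (iii) In a linearly polarized wave, longitudinal
oscillations grow at second order in a slowly rotating plasma and at first
order in a sheared one, up to the level (\ref{sat}).

The model has clear limits. The wave cannot create vorticity, since $\zeta$ is
conserved, and so the rotation must be present from the start. In the rotating
flows we have examined only perturbations independent of $V$. This suffices to
prove instability, but faster modes are not excluded. The saturation of the
oblique waves of Sec.\ \ref{circ} has not been calculated. Neglecting the
gravity of the plasma requires $4\pi G_{\rm N}\rho\ll h^2\omega^2$, where
$\rho$ is the mass density. We expect a collision frequency $\nu_{\rm c}$ to
give thresholds of order $h\sim(\nu_{\rm c}/\omega)^{1/\ell}$, and Landau
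damping to limit $k$ in a warm plasma. The high bands can thus matter only for
strong waves, as near a merging binary. There the curvature of the wave fronts
and the field of the source would also have to be included.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Perturbative expansion of the growth rates}\label{appA}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $\ell$ and $\tau$, and let $h\to0$. Then $g_0$, $w$ and $s$ are $1+O(h)$,
and $g_1/2=\tau hs$. By Eqs.\ (\ref{Qbound}) and (\ref{minmax}), the band lies
at ${\cal E}=\ell^2+1+\Delta$ with $\Delta=O(h)$. In Eq.\ (\ref{rec}) put
$p_n=2n-\ell-2+\delta$, with $n\in\mathbb{Z}$ and $\delta=O(h)$. Since
$|\phi|=|\psi|$, the growth rate is $\lambda|{\rm Im}\,\delta|$. We have
\begin{align*}
 d(p_n)&=4n(\ell-n)\,[1+O(h)]\qquad(n\ne0,\ell)\ ,\\
 t(p_n)&=4\tau h\,[n(\ell-n)+n-\ell/2]\,[1+O(h)]\ .
\end{align*}
In the rows $n\ne0,\ell$, the off-diagonal elements are $O(h)$ times the
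diagonal ones, uniformly in $n$. These harmonics can thus be eliminated by a
convergent Neumann series. What remains is a symmetric $2\times2$ system for
$n=0$ and $n=\ell$, which has a solution when
\begin{equation}\label{det}
 d_0\,d_\ell=t_*^2\ .
\end{equation}
Here $d_0$, $d_\ell$ and $t_*$ are analytic in $(\delta,\Delta,h)$, and real
for real arguments. At $h=0$ the diagonal elements are
$d_0=\Delta+2\ell\delta-\delta^2$ and $d_\ell=\Delta-2\ell\delta-\delta^2$. The
lowest order term in $t_*$ comes from the direct chain $0\to1\to\cdots\to\ell$,
so that, up to factors $1+O(h)$,
\[
 |t_*|=\left|\frac{\prod_{n=0}^{\ell-1}t(p_n)}
 {\prod_{n=1}^{\ell-1}d(p_n)}\right|
 =2\ell\,(\tau h)^\ell\prod_{n=1}^{\ell-1}
 \left[1+\frac1{2(\ell-n)}-\frac1{2n}\right]\ .
\]
Pairing the factors $n$ and $\ell-n$ shows that the last product is $2c_\ell$.

By the implicit function theorem, $d_0$ and $d_\ell$ have simple real zeros
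$\delta_0$ and $\delta_\ell$. These move in opposite directions as $\Delta$
varies, and they cross at some $\Delta=O(h)$. Equation (\ref{det}) becomes
\[
 (\delta-\delta_0)(\delta-\delta_\ell)
 =-\big[2c_\ell(\tau h)^\ell\big]^2\,[1+O(h)]\ .
\]
The modulus of the left hand side is at least $({\rm Im}\,\delta)^2$. Hence
$|{\rm Im}\,\delta|\le2c_\ell(\tau h)^\ell[1+O(h)]$, and this value is attained
at the crossing. With $\lambda=\frac12\omega[1+O(h)]$ we obtain Eq.\
(\ref{rates}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Periodic flows in the linearly polarized wave}\label{appB}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The equation $a''=-h\omega^2\cos(\omega u)\,a$ has the Floquet solution
$a=\sum_na_n\,e^{\ii(\nu+n)\omega u}$, where $a_0=1$ and
\[
 (\nu+n)^2a_n=\tfrac12h\,(a_{n-1}+a_{n+1})\ .
\]
For small $h$ and $\nu$, the equations with $n\ne0$ can be solved by a
convergent iteration. The equation with $n=0$ then determines a real $\nu$. The
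$a_n$ are real, and
\[
 \nu=\frac{h}{\sqrt2}+O(h^3)\ ,\qquad
 a_{\pm1}=\frac h2(1\mp2\nu)+O(h^3)\ ,\qquad
 a_{\pm2}=\frac{h^2}{16}+O(h^3)\ .
\]
Write $a=e^{\ii\nu\omega u}(a_{\rm e}+a_{\rm o})$, where
\[
 a_{\rm e}=1+\tfrac18h^2\cos2\omega u+O(h^3)\ ,\qquad
 a_{\rm o}=h\cos\omega u-2\ii h\nu\sin\omega u+O(h^3)
\]
contain the even and the odd harmonics. For any constant $\vartheta$, the
function $b=e^{\ii(\nu\omega u-\vartheta)}(a_{\rm e}-a_{\rm o})$ solves the
equation with $h$ replaced by $-h$. Therefore
\[
 X=X_0\begin{pmatrix}{\rm Re}\,a&-{\rm Im}\,a\\
 {\rm Re}\,b&-{\rm Im}\,b\end{pmatrix}\ ,
\]
with a constant number $X_0$, solves $X''=KX$ exactly. It has
\begin{align*}
 S&=X_0^2\big[(|a_{\rm e}|^2-|a_{\rm o}|^2)\sin\vartheta
 +2\,{\rm Im}(a_{\rm o}a_{\rm e}^*)\cos\vartheta\big]\ ,\\
 \zeta&=2X_0^2\,\omega\sum_n(\nu+n)a_n^2=2X_0^2\,\nu\omega\,[1+O(h^2)]\ .
\end{align*}
The first term in $S$ contains only even harmonics, and the second only odd
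ones. Explicitly,
\begin{align*}
 |a_{\rm e}|^2-|a_{\rm o}|^2&=1-\tfrac12h^2-\tfrac14h^2\cos2\omega u
 +O(h^3)\ ,\\
 2\,{\rm Im}(a_{\rm o}a_{\rm e}^*)&=-4h\nu\sin\omega u+O(h^3)\ .
\end{align*}
We choose $X_0$ so that $S$ has unit mean, which gives
$X_0^2\sin\vartheta=1+O(h^2)$. The choice $\vartheta=\pi/2$ then yields Eq.\
(\ref{slow}). If instead $\zeta$ is held fixed, we take
$\vartheta\approx2\nu\omega/\zeta$. Then
$X_0^2\cos\vartheta=(\zeta/2\nu\omega)[1+O(h^2)]$, which yields Eq.\
(\ref{shear}).

\begin{thebibliography}{99}

\bibitem{BM} G. Brodin and M. Marklund, Phys. Rev. Lett. {\bf 82}, 3012 (1999).

\bibitem{BDGL} R. Brandenberger, P. C. M. Delgado, A. Ganz and C. Lin,
``Graviton to photon conversion via parametric resonance,'' arXiv:2205.08767.

\bibitem{MA} S. M. Mahajan and F. A. Asenjo, ``Parametric amplification of
electromagnetic plasma waves in resonance with a dispersive background
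gravitational wave,'' arXiv:2211.15801.

\bibitem{Servin} M. Servin, G. Brodin, M. Bradley and M. Marklund, Phys. Rev. E
{\bf 62}, 8493 (2000).

\bibitem{BMD2} G. Brodin, M. Marklund and P. K. S. Dunsby, ``Plane fronted
parallel waves in a warm two-component plasma,'' arXiv:gr-qc/0108039.

\bibitem{BMD} G. Brodin, M. Marklund and P. K. S. Dunsby, Phys. Rev. D
{\bf 62}, 104008 (2000), arXiv:gr-qc/0006030.

\bibitem{focus} R. Penrose, Rev. Mod. Phys. {\bf 37}, 215 (1965); H. Bondi and
F. A. E. Pirani, Proc. R. Soc. Lond. A {\bf 421}, 395 (1989).

\bibitem{Shore} G. M. Shore, JHEP {\bf 09}, 039 (2017), arXiv:1705.09533.

\bibitem{Kelvin} W. Thomson (Lord Kelvin), Phil. Mag. {\bf 24}, 188 (1887);
B. J. Bayly, Phys. Rev. Lett. {\bf 57}, 2160 (1986).

\bibitem{AP} A. I. Akhiezer and R. V. Polovin, Sov. Phys. JETP {\bf 3}, 696
(1956).

\bibitem{Zhang} P.-M. Zhang, M. Cariglia, C. Duval, M. Elbistan, G. W. Gibbons
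and P. A. Horvathy, Phys. Rev. D {\bf 98}, 044037 (2018).

\bibitem{Hill} W. Magnus and S. Winkler, {\em Hill's Equation} (Interscience,
New York, 1966); M. S. P. Eastham, {\em The Spectral Theory of Periodic
Differential Equations} (Scottish Academic Press, Edinburgh, 1973).

\bibitem{Ince} E. L. Ince, Proc. Cambridge Philos. Soc. {\bf 21}, 117 (1922).

\bibitem{Jackson} E. A. Jackson, Phys. Rev. {\bf 153}, 235 (1967).

\bibitem{coalescence} See, e.g., E. Yu. Melkumova, ``Plasma graviton production
in TeV-scale gravity,'' arXiv:1012.2954.

\bibitem{averaging} J. A. Sanders, F. Verhulst and J. Murdock, {\em Averaging
Methods in Nonlinear Dynamical Systems}, 2nd ed. (Springer, New York, 2007).

\bibitem{LL} L. D. Landau and E. M. Lifshitz, {\em Mechanics}, 3rd ed.
(Pergamon, Oxford, 1976), Sec.\ 28.

\end{thebibliography}

\end{document}
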